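\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\title{The matching and fractional versions of Chv\'atal's conjecture\\
fail by a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By the theorem of Chang, Liu, and Liu, no intersecting subfamily of a downset is larger than the largest star.
We show that this does not extend to families without three pairwise disjoint members, even up to a constant factor.
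On $n$ points, such a family can contain almost all of the downset and exceed every star by a factor of order $(n/\log n)^{1/3}$.
Consequently, the fractional chromatic index of a downset is not bounded by any constant multiple of its maximum degree.
The exponent $1/3$ is optimal for downsets whose maximal members have private points.
We also determine all limiting pairs of relative maximum degree and relative chromatic index of downsets.
\end{abstract}

\section{Introduction}
A \emph{downset} is a family $\calD\subseteq2^{[n]}$ that is closed under taking subsets.
We always assume that it has a nonempty member.
Its \emph{stars} are the families $\calD(i)=\{A\in\calD:i\in A\}$, and its \emph{maximum degree} is
\[
 \Delta(\calD)=\max_{i\in[n]}|\calD(i)|.
\]
A \emph{matching} is a family of pairwise disjoint nonempty sets.
For a family $\calF$ of nonempty sets, $\nu(\calF)$ is the largest size of a matching in $\calF$.
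Chv\'atal~\cite{Chvatal} conjectured that $|\calF|\le\Delta(\calD)$ whenever $\calF\subseteq\calD$ and $\nu(\calF)\le1$.
Chang, Liu, and Liu~\cite{CLL} proved this in 2026.

The \emph{chromatic index} $\chi'(\calD)$ is the least number of matchings that cover $\calD\setminus\{\varnothing\}$.
The \emph{fractional chromatic index} $\chi'_f(\calD)$ is the least total of nonnegative weights on matchings such that every nonempty member is covered with weight at least $1$.
The equality $\chi'_f(\calD)=\Delta(\calD)$ would imply Chv\'atal's conjecture, and more generally $|\calF|\le\nu(\calF)\Delta(\calD)$.
Ellis, Filmus, and Friedgut~\cite[Section~5]{EFF} considered this equality in its dual form.
They observed that it fails for the sets of size at most $3$ in $[7]$, where the two sides are $22.75$ and $22$.
This leaves the question of whether the fractional version, or its consequence for matchings, holds up to a constant factor.
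Our main theorem answers both parts in the negative.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there are a downset $\calD\subseteq2^{[n]}$ and a family $\calF\subseteq\calD\setminus\{\varnothing\}$ such that $\nu(\calF)\le2$, $|\calF|=(1-o(1))|\calD|$, and
\[
 |\calF|\ge\frac25\Bigl(\frac{n}{\ln n}\Bigr)^{1/3}\Delta(\calD).
\]
In particular, $\chi'(\calD)\ge\chi'_f(\calD)\ge\frac15(n/\ln n)^{1/3}\Delta(\calD)$.
\end{theorem}

The classical upper bound is $\chi'(\calD)\le|\calD|/2$.
It comes from a pairing theorem of Berge~\cite{Berge}, which Frankl and Kupavskii~\cite{FK} extended to two downsets.
One might hope to improve Berge's bound when all stars are small.
Asymptotically, no improvement is possible.

\begin{theorem}\label{thm:region}
There is a sequence of downsets $\calD_j$ with
\[
 |\calD_j|\to\infty,\qquad
 \frac{\Delta(\calD_j)}{|\calD_j|}\to x,\qquad
 \frac{\chi'(\calD_j)}{|\calD_j|}\to y
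\]
if and only if $0\le x\le y\le1/2$.
The same holds for $\chi'_f$.
\end{theorem}

We say that a downset \emph{has private points} if each maximal member contains a point that lies in no other maximal member.
The downsets constructed for Theorem~\ref{thm:main} have this property.

\begin{theorem}\label{thm:upper}
Every downset $\calD\subseteq2^{[n]}$ satisfies $\chi'(\calD)\le2n^{1/2}\Delta(\calD)$.
If $\calD$ has private points, then $\chi'_f(\calD)\le12n^{1/3}\Delta(\calD)$.
\end{theorem}

Hence the largest value of $\chi'_f/\Delta$ among downsets with private points is $n^{1/3+o(1)}$.
For arbitrary downsets we do not determine the exponent. Our bounds place it between $1/3$ and $1/2$.

Chang, Liu, and Liu also proved Kleitman's version~\cite{Kleitman} of the conjecture, which allows decreasing weights; see~\cite{EFF,Keevash} for further strengthenings.
For $0<\theta\le1$, put
\[
 w_\theta(\calF)=\sum_{A\in\calF}\theta^{|A|},
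 \qquad
 \Delta_\theta(\calD)=\max_{i\in[n]}w_\theta(\calD(i)).
\]
Their weighted star inequality gives $w_\theta(\calF)\le\Delta_\theta(\calD)$ for every intersecting $\calF\subseteq\calD$.
For downsets with private points, we find exactly how fast the weights must decay for a comparable bound to hold when $\nu(\calF)\le s$.

\begin{theorem}\label{thm:weighted}
Fix an integer $s\ge2$ and $0<\theta\le1$.
Let $\calD$ range over downsets with private points, and let $\calF\subseteq\calD\setminus\{\varnothing\}$ satisfy $\nu(\calF)\le s$.
Then $w_\theta(\calF)/\Delta_\theta(\calD)$ is bounded if and only if $\theta\le1/s$.
\end{theorem}

The known results that we need are stated in Section~\ref{sec:pre}.
Section~\ref{sec:main} gives the construction, from which Theorems~\ref{thm:main} and~\ref{thm:region} follow.
Theorems~\ref{thm:upper} and~\ref{thm:weighted} are proved in Section~\ref{sec:upper}.

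\section{Preliminaries}
\label{sec:pre}
We first record how the parameters are related.

\begin{lemma}\label{lem:basic}
For every downset $\calD$ and every $\calF\subseteq\calD\setminus\{\varnothing\}$,
\[
 |\calF|\le\nu(\calF)\,\chi'_f(\calD)
 \qquad\text{and}\qquad
 \Delta(\calD)\le\chi'_f(\calD)\le\chi'(\calD).
\]
\end{lemma}

\begin{proof}
A matching contains at most $\nu(\calF)$ members of $\calF$.
Summing the covering constraints over $\calF$ gives the first inequality.
Applying it to a largest star gives the second.
The third holds because a cover is also a fractional cover.
\end{proof}

\begin{proposition}[Berge~\cite{Berge}]\label{prop:berge}
If $\calD$ is a downset, then $\calD$ or $\calD\setminus\{\varnothing\}$ can be partitioned into pairs of disjoint sets.
In particular, $\chi'(\calD)\le|\calD|/2$.
\end{proposition}

\begin{proposition}[Hoeffding~\cite{Hoeffding}]\label{prop:hoeffding}
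If $Z$ is binomial with parameters $N$ and $p$, and $t\ge0$, then $\Pr\bigl(Z\le(p-t)N\bigr)\le e^{-2t^2N}$.
\end{proposition}

A \emph{$p$-random subset} of a finite set $M$ contains each point independently with probability $p$.
If $p=\theta/(1+\theta)$ and $X$ is a $p$-random subset of $M$, then
\begin{equation}\label{eq:weight}
 w_\theta(\calF\cap2^M)=(1+\theta)^{|M|}\Pr(X\in\calF).
\end{equation}
The following is the generalized H\"older inequality, specialized to events.

\begin{proposition}[Finner~\cite{Finner}]\label{prop:finner}
Let $X$ be a $p$-random subset of $[n]$, and let $\calM\subseteq2^{[n]}$.
For each $M\in\calM$, let $E_M$ be an event determined by $X\cap M$, and let $c_M>0$.
If $\sum_{M\ni i}c_M\le1$ for all $i\in[n]$, then
\[
 \Pr\Bigl(\bigcap_{M\in\calM}E_M\Bigr)\le\prod_{M\in\calM}\Pr(E_M)^{c_M}.
\]
\end{proposition}

\section{Proof of the main theorem}
\label{sec:main}
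Almost every subset of a large block contains more than a third of its points, and no three such subsets are pairwise disjoint.
This is the familiar reason why Kneser graphs with large sets have no triangles.
We take $m$ cubes and let every three of them share a block of their own.
Then no three typical sets are pairwise disjoint, although each point belongs to at most three cubes.

We describe the construction with general parameters.
Fix integers $3\le d<m$ and $N\ge1$.
Take pairwise disjoint $N$-element blocks $V_T$, indexed by $T\in\binom{[m]}d$, and $m$ further points $z_1,\dots,z_m$.
Set
\[
 M_a=\{z_a\}\cup\bigcup_{T\ni a}V_T\quad(a\in[m]),
 \qquad
 \calD=\bigcup_{a=1}^m2^{M_a}.
\]
Each $M_a$ has size $r=1+N\binom{m-1}{d-1}$ and has the private point $z_a$.
For an integer $s$ with $2\le s\le d-1$, set
\[
 \calF_a=\Bigl\{A\subseteq M_a:|A\cap V_T|>\frac N{s+1}\text{ for all }T\ni a\Bigr\},
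 \qquad
 \calF=\bigcup_{a=1}^m\calF_a.
\]

\begin{lemma}\label{lem:construction}
Let $1/s<\theta\le1$, and put
\[
 p=\frac\theta{1+\theta},
 \qquad
 \eta=\binom{m-1}{d-1}\exp\Bigl(-2\Bigl(p-\frac1{s+1}\Bigr)^2N\Bigr).
\]
Then $\nu(\calF)\le s$, and
\begin{gather}
 (1-\eta)\,m(1+\theta)^r\le w_\theta(\calF)\le w_\theta(\calD)\le m(1+\theta)^r,
 \label{eq:size}\\
 (p-\eta)\,d(1+\theta)^r\le\Delta_\theta(\calD)\le p\,d(1+\theta)^r.
 \label{eq:degree}
\end{gather}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. Bound the matching number.}
Let $A_1,\dots,A_{s+1}\in\calF$, and choose indices $a_j$ with $A_j\in\calF_{a_j}$.
These indices need not be distinct.
Since $s+1\le d$, some $T\in\binom{[m]}d$ contains all of them.
Then
\[
 \sum_{j=1}^{s+1}|A_j\cap V_T|>N=|V_T|,
\]
so two of the sets meet in $V_T$.

\medskip
\noindent\textbf{Step 2. Estimate the weight of $\calF$.}
The assumption $\theta>1/s$ is equivalent to $p>1/(s+1)$.
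Let $X$ be a $p$-random subset of $M_a$.
Proposition~\ref{prop:hoeffding} and a union bound over the blocks in $M_a$ give
\begin{equation}\label{eq:typical}
 \Pr(X\notin\calF_a)\le\eta.
\end{equation}
If $a\ne b$, then some $T$ contains $a$ but not $b$, because $d<m$.
Every member of $\calF_a$ meets this block $V_T$, whereas $M_b$ does not.
The families $\calF_a$ are therefore pairwise disjoint.
Adding their weights and using \eqref{eq:weight} and \eqref{eq:typical}, we obtain the lower bound in \eqref{eq:size}.
The upper bound holds because each of the $m$ cubes has weight $(1+\theta)^r$.

\medskip
\noindent\textbf{Step 3. Estimate the stars.}
A point $i$ lies in at most $d$ of the sets $M_a$.
In each corresponding cube, the sets containing $i$ have total weight $p(1+\theta)^r$.
This proves the upper bound in \eqref{eq:degree}.
For the lower bound, take $i\in V_T$.
For each $a\in T$, \eqref{eq:typical} gives $\Pr(i\in X,\ X\in\calF_a)\ge p-\eta$.
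Summing over these $d$ disjoint families finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the construction with $d=3$, $s=2$, $\theta=1$, and
\[
 m=\Bigl\lfloor\Bigl(\frac n{4\ln n}\Bigr)^{1/3}\Bigr\rfloor,
 \qquad
 N=\lceil54\ln m\rceil.
\]
Since $m^3\le n$, we have $N\le18\ln n+1$.
The number of points used is
\[
 N\binom m3+m\le\frac{(18\ln n+1)\,n}{24\ln n}+m=\Bigl(\frac34+o(1)\Bigr)n.
\]
For large $n$ we may thus regard $\calD$ as a downset in $2^{[n]}$.

Here $p=1/2$, so
\[
 \eta=\binom{m-1}2e^{-N/18}\le\frac{m^2}2\cdot m^{-3}=\frac1{2m}.
\]
By Lemma~\ref{lem:construction}, $\nu(\calF)\le2$, $|\calF|\ge(1-\eta)|\calD|$, and
\[
 \frac{|\calF|}{\Delta(\calD)}
 \ge\frac{(1-\eta)m2^r}{3\cdot2^{r-1}}
 =\Bigl(\frac2{3\cdot4^{1/3}}-o(1)\Bigr)\Bigl(\frac n{\ln n}\Bigr)^{1/3}.
\]
The constant $2/(3\cdot4^{1/3})$ exceeds $2/5$, because $108<125$.
Lemma~\ref{lem:basic} gives $\chi'(\calD)\ge\chi'_f(\calD)\ge|\calF|/2$, which yields the last assertion.
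\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Necessity follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:berge}.
The set of attainable pairs is closed, by a diagonal argument.
It is therefore enough to attain the pairs with $0<x<y\le1/2$ and $x/y$ rational.

Write $x/y=d/m$ with $3\le d<m$.
Use the construction with $s=2$ and $\theta=1$, and let $N\to\infty$.
Then $\eta\to0$, so \eqref{eq:size} and \eqref{eq:degree} give
\[
 \frac{|\calF|}{|\calD|}\to1,
 \qquad
 \frac{\Delta(\calD)}{|\calD|}\to\frac d{2m}=\frac x{2y}.
\]
Form $\calD'$ from $\calD$ by adding $\lfloor(\frac1{2y}-1)|\calD|\rfloor$ singletons on new points.
Then $|\calD|/|\calD'|\to2y$ and $\Delta(\calD')=\Delta(\calD)$.
All the new singletons can be added to a single matching of a cover of $\calD\setminus\{\varnothing\}$.
Hence
\[
 \frac{|\calF|}2\le\chi'_f(\calD')\le\chi'(\calD')\le\frac{|\calD|}2.
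\]
After division by $|\calD'|$, the maximum degree tends to $x$ and both chromatic indices tend to $y$.
\end{proof}

\begin{remark}
The construction also rules out a proof of Chv\'atal's conjecture by the dimension of an orthogonal representation.
Suppose that the nonempty members of $\calD$ are assigned nonzero vectors in $\mathbb R^t$, with distinct intersecting sets receiving orthogonal vectors.
Then every intersecting subfamily has at most $t$ members.
Rosenfeld~\cite{Rosenfeld} proved that a list of nonzero vectors in $\mathbb R^t$, any three of which include an orthogonal pair, has length at most $2t$.
For the downsets of Theorem~\ref{thm:main}, this forces $t\ge|\calF|/2\ge\frac15(n/\ln n)^{1/3}\Delta(\calD)$.
\end{remark}

\section{Proofs of the upper bounds}
\label{sec:upper}
Let $\calM$ be the family of maximal members of a downset $\calD\subseteq2^{[n]}$, and define
\[
 \Lambda_\theta=\max_{i\in[n]}\sum_{\substack{M\in\calM\\ i\in M}}(1+\theta)^{|M|}.
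\]
Private points are used only in the following comparison.

\begin{lemma}\label{lem:private}
If $\calD$ has private points and $p=\theta/(1+\theta)$, then $\Lambda_\theta\le p^{-2}\Delta_\theta(\calD)$.
\end{lemma}

\begin{proof}
Fix $i\in[n]$, and choose a private point $z_M$ in each $M\in\calM$ that contains $i$.
The subsets of $M$ that contain $\{i,z_M\}$ have total weight at least $p^2(1+\theta)^{|M|}$.
They belong to $\calD(i)$, and none of them is contained in another maximal member.
Summing over $M$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cover}
Every downset $\calD\subseteq2^{[n]}$ satisfies $\chi'_f(\calD)\le3n^{1/3}\Lambda_1$.
\end{proposition}

\begin{proof}
Put $k=n^{2/3}$.
Call $M\in\calM$ \emph{large} if $|M|>k$, and \emph{small} otherwise.

\medskip
\noindent\textbf{Step 1. Cover the subsets of large members.}
Double counting gives
\[
 \sum_{M\text{ large}}2^{|M|}
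 \le\frac1k\sum_{M\in\calM}|M|\,2^{|M|}
 \le\frac{n\Lambda_1}k
 =n^{1/3}\Lambda_1.
\]
We cover each nonempty subset of a large member by a one-member matching of weight $1$.

\medskip
\noindent\textbf{Step 2. Choose small members with no point in three of them.}
Select each small $M$ independently with probability
\[
 \pi_M=\frac{2^{|M|}}{\Lambda_1\sqrt k}\le1.
\]
Call a selected member \emph{good} if none of its points lies in two other selected members.
Condition on $M$ being selected, and let $i\in M$.
The probability that $i$ lies in two other selected members is at most
\[
 \frac12\Bigl(\sum_{\substack{M'\text{ small}\\ i\in M'}}\pi_{M'}\Bigr)^2\le\frac1{2k}.
\]
Since $|M|\le k$, a union bound shows that $M$ is selected and good with probability at least $\pi_M/2$.
By definition, every point lies in at most two good members.

\medskip
\noindent\textbf{Step 3. Form a random matching.}
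Fix an order on $\calM$, and toss an independent fair coin at every point.
On heads, give the point to the first good member containing it, if there is one.
On tails, give it to the second good member containing it, if there is one.
Let $A_M$ be the set of points given to a good member $M$.
The nonempty sets $A_M$ form a matching.
Conditionally on the selection, each $A_M$ is a uniformly random subset of $M$.
Thus any nonempty subset of a small member $M$ appears in the matching with probability at least
\[
 \frac{\pi_M}2\cdot2^{-|M|}=\frac1{2\Lambda_1\sqrt k}.
\]
Multiplying the law of this matching by $2\Lambda_1\sqrt k=2n^{1/3}\Lambda_1$ gives a fractional cover of all these subsets.
Together with Step~1, the total weight is at most $3n^{1/3}\Lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\Delta=\Delta(\calD)$.
Since $\sum_{A\in\calD}|A|\le n\Delta$, at most $\sqrt n\,\Delta$ members have size greater than $\sqrt n$.
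Put each of them in a matching of its own.
Each remaining member meets at most $\sqrt n(\Delta-1)$ other members.
Greedy colouring covers the remaining nonempty members by at most $\sqrt n(\Delta-1)+1\le\sqrt n\,\Delta$ matchings.
This proves the first assertion.

If $\calD$ has private points, then $\Lambda_1\le4\Delta$ by Lemma~\ref{lem:private}.
The second assertion now follows from Proposition~\ref{prop:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Put $p=\theta/(1+\theta)$.
Suppose first that $\theta>1/s$.
Given $m>s+1$, apply Lemma~\ref{lem:construction} with $d=s+1$ and with $N$ so large that $\eta\le1/2$.
We obtain $\nu(\calF)\le s$ and
\[
 \frac{w_\theta(\calF)}{\Delta_\theta(\calD)}\ge\frac m{2p(s+1)},
\]
which is unbounded as $m\to\infty$.

Now suppose that $\theta\le1/s$, so that $p\le1/(s+1)$.
Colour the points of $[n]$ independently and uniformly with $s+1$ colours.
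Since $\nu(\calF)\le s$, some colour class contains no member of $\calF$.
By symmetry, the first class contains none with probability at least $1/(s+1)$.
A $p$-random subset $X$ of $[n]$ can be coupled to lie inside this class.
Let $E_M$ be the event that $X\cap M\notin\calF$.
If $X$ contains no member of $\calF$, then every $E_M$ occurs.

Apply Proposition~\ref{prop:finner} with $c_M=(1+\theta)^{|M|}/\Lambda_\theta$.
Using $1-u\le e^{-u}$ and \eqref{eq:weight}, we get
\[
 \frac1{s+1}
 \le\prod_{M\in\calM}\Pr(E_M)^{c_M}
 \le\exp\Bigl(-\frac1{\Lambda_\theta}\sum_{M\in\calM}w_\theta(\calF\cap2^M)\Bigr)
 \le\exp\Bigl(-\frac{w_\theta(\calF)}{\Lambda_\theta}\Bigr).
\]
By Lemma~\ref{lem:private},
\[
 w_\theta(\calF)\le\Lambda_\theta\ln(s+1)\le\frac{\ln(s+1)}{p^2}\,\Delta_\theta(\calD).
 \qedhere
\]
\end{proof}

\section*{Statement on AI use}
An AI system found the results and wrote this paper.
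No proof depends on a computer calculation.

\end{document}
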